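\documentclass{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{claim}[teo]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}

\newcommand{\F}{\mathbb F_2}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\tr}{^{\mathsf T}}

\title{Forbidden induced subgraph characterization of the classes with finitely many excluded vertex-minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Circle graphs are described by three excluded vertex-minors, but they have infinitely many minimal forbidden induced subgraphs. Within split graphs, these are known to fall into finitely many families. In this work we show that a description by finitely many families exists for every class with finitely many excluded vertex-minors, with no restriction on the host graphs. The minimal forbidden induced subgraphs of such a class are exactly the graphs obtained, by one matrix pivot, from the words that match finitely many patterns. The patterns can be computed from the excluded vertex-minors, and no other vertex-minor-closed class has such a description. We also prove that every graph of large \emph{linear} rank-width has a vertex that is irrelevant for a given vertex-minor, and that containing a given vertex-minor can be expressed in monadic second-order logic without counting.
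\end{abstract}

\section{Introduction}

The intersection graphs of finite sets of chords of a circle are called \emph{circle graphs}. Even and Itai~\cite{EI} introduced them in connection with sorting by stacks, and Naji~\cite{Naji} described them by a linear system over the two-element field $\F$. Their structure is surveyed in~\cite{DGS}.

Our graphs are finite and simple. \emph{Local complementation} at a vertex complements the subgraph induced by its neighbors, and graphs related by a sequence of such operations are \emph{locally equivalent}. A \emph{vertex-minor} of $G$ is an induced subgraph of a graph locally equivalent to $G$. The \emph{cut-rank} of $Y\subseteq V(G)$ is the rank over $\F$ of the $Y\times(V(G)\setminus Y)$ submatrix of the adjacency matrix. It is invariant under local equivalence. The \emph{linear rank-width} of $G$ is the least $k$ for which $V(G)$ has an ordering whose initial segments all have cut-rank at most $k$. It is an upper bound for the \emph{rank-width}~\cite{Oum05}.

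For a set $\cH$ of graphs, we say that $G$ \emph{contains} $\cH$ if some vertex-minor of $G$ is isomorphic to a member of $\cH$. We write $\cF(\cH)$ for the set of graphs that contain $\cH$ while none of their proper induced subgraphs does. These are the minimal forbidden induced subgraphs of the class that excludes $\cH$.

Bouchet~\cite{B94} proved that circle graphs are the class that excludes $\{W_5,W_7,BW_3\}$, and Geelen and Oum~\cite{GO} found the corresponding list for pivot-minors. Neither theorem says what the minimal forbidden induced subgraphs look like, and this question has been approached one subclass at a time. It was answered within $P_4$-tidy graphs, tree-cographs and linear domino graphs in~\cite{BDGS}, and within split graphs by Bonomo-Braberman, Dur\'an, Pardal and Safe~\cite{BDPS}. The answer in~\cite{BDPS} consists of a few single graphs and a few infinite families. So do the lists for distance-hereditary graphs~\cite{BM}, which form the class that excludes $\{C_5\}$, and for several classes that exclude a small pivot-minor~\cite{Dab}.

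In this work we prove that there are finitely many families for \emph{every} finite $\cH$. One cannot ask for families indexed by a few integers. For instance, take a cycle and add a vertex with at least five neighbors on it. This graph has a wheel with at least five spokes as a vertex-minor, so it is not circle. Its proper induced subgraphs are outerplanar, so they are circle~\cite{WP}. Hence there are exponentially many minimally non-circle graphs on $n$ vertices. Our families are therefore indexed by words.

All matrices are over $\F$. The \emph{graph of} a symmetric matrix is the graph whose adjacency matrix agrees with it off the diagonal. If $A$ is symmetric and its principal submatrix $P=A[T]$ is nonsingular, the \emph{pivot} $A*T$ is given by
\[
A=\begin{pmatrix}P&Q\\Q\tr&R\end{pmatrix},\qquad
A*T=\begin{pmatrix}P^{-1}&P^{-1}Q\\Q\tr P^{-1}&R+Q\tr P^{-1}Q\end{pmatrix}.
\]

\begin{defn}
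A \emph{decoder} consists of a finite alphabet $\Sigma$, a map $D\colon\Sigma\times\Sigma\to\F$ and a set $\Pi\subseteq\Sigma$. For a word $w=w_1\cdots w_n$, let $A_w$ be the symmetric matrix with
\[ A_w(i,j)=D(w_i,w_j)\qquad\text{for } i\le j, \]
and let $T_w=\{i:w_i\in\Pi\}$. When $A_w[T_w]$ is nonsingular, $G(w)$ is the graph of $A_w*T_w$.

A \emph{pattern} is a set of words of the form $u_0\Sigma_1^*u_1\cdots\Sigma_m^*u_m$, where $m\geq0$, the $u_i$ are fixed words and $\Sigma_i\subseteq\Sigma$. The \emph{word family} of a decoder and a pattern is the set of all graphs $G(w)$ that are defined, with $w$ in the pattern.
\end{defn}

As an example, let $\Sigma=\Pi=\{a,b\}$, and let $D$ be $1$ on $(a,b)$ and $0$ elsewhere. Then $G(w)$ is defined only for $w=(ab)^n$, and it is the path on $2n$ vertices. Our main result is the following.

\begin{teo}\label{teo:main}
For every finite set $\cH$ of graphs, $\cF(\cH)$ is, up to isomorphism, the union of finitely many word families. These families can be computed from $\cH$.
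\end{teo}

The description is exact, in the sense that every graph in the families is a minimal forbidden induced subgraph. It applies to circle graphs and, by~\cite{Oum08}, to every vertex-minor-closed class of bounded rank-width. The hypothesis on $\cH$ is also necessary.

\begin{teo}\label{teo:equiv}
For a vertex-minor-closed class $\mathcal C$, the following are equivalent:
\begin{enumerate}
\item $\mathcal C$ is the class that excludes some finite set $\cH$;
\item its minimal forbidden induced subgraphs form finitely many word families;
\item they have bounded linear rank-width;
\item they have bounded rank-width.
\end{enumerate}
\end{teo}

The proof gives two further results. A vertex $v$ of $G$ is \emph{$H$-irrelevant} if, for every $G'$ locally equivalent to $G$, the graph $G'-v$ contains $\{H\}$ exactly when $G$ does. Barabash, Geelen, McCarty, McFarland and Wollan~\cite{BGMMW} conjecture that large rank-width forces an $H$-irrelevant vertex, in analogy with the unique linkage theorem~\cite{RS}. They prove a version of this for circle graphs with a bounded number of apex vertices. We show that a much weaker hypothesis suffices. Following Petkov\v sek~\cite{Pet}, a \emph{$k$-letter graph} is the graph of a matrix $A_w$ with $|\Sigma|\le k$.

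\begin{teo}\label{teo:irr}
For every graph $H$ there is a computable $k$ such that every graph with no $H$-irrelevant vertex is locally equivalent to a $k$-letter graph. In particular, every graph of linear rank-width greater than $k$ has an $H$-irrelevant vertex.
\end{teo}

Courcelle and Oum~\cite{CO} expressed the containment of a fixed vertex-minor in monadic second-order logic enriched with a predicate for even cardinality. This predicate is not needed.

\begin{teo}\label{teo:mso}
For every finite $\cH$, the class that excludes $\cH$ is defined by a monadic second-order sentence with quantifiers over vertices and vertex sets, and without counting.
\end{teo}

The proofs use no structure theorem for vertex-minors. We show that minimality forbids certain submatrices, and that a matrix without them can be written as $A_w$ over a bounded alphabet. Some of the ingredients come from elsewhere. Isotropic systems are due to Bouchet~\cite{B87,B88}. Cyclic arrangements of chain graphs were identified as obstacles to a bounded alphabet by Alecu and Lozin~\cite{AL}, and the logical definability of $k$-letter graphs is used in~\cite{AKLZ}. Spaces of types and double limits are standard tools of model theory.

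Section~\ref{sec:prelim} collects the known results that we need. In Section~\ref{sec:main} we prove Theorem~\ref{teo:main}. In Section~\ref{sec:cons} we deduce the other three theorems and treat characterizations within a subclass. Section~\ref{sec:final} discusses what is left to do.

\section{Preliminaries}\label{sec:prelim}

\subsection{Isotropic systems}

Let $V$ be a finite set. An \emph{isotropic system} on $V$ is a subspace $L$ of $(\F^2)^V$ of dimension $|V|$ on which the form $\sum_v\det(\ell_v,\ell'_v)$ vanishes. A symmetric matrix $A$ on $V$ gives the isotropic system
\[ L(A)=\bigl\{\,\bigl(x_v,(Ax)_v\bigr)_{v\in V}: x\in\F^V\bigr\}. \]
For a graph $G$, we write $L(G)$ for the system of its adjacency matrix.

A \emph{local map} applies an invertible linear map of $\F^2$ at each $v\in V$. Two systems on $V$ are \emph{equivalent} if a local map carries one to the other. The \emph{shear} $(x,y)\mapsto(x,x+y)$ at $v$ carries $L(A)$ to $L(A')$, where $A'$ differs from $A$ only in the entry $(v,v)$.

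A \emph{transversal} $\tau$ of $U\subseteq V$ chooses a nonzero $\tau_v\in\F^2$ for each $v\in U$. The \emph{minor} $L|\tau$ is the projection to $V\setminus U$ of
\[ \{\ell\in L:\ell_v\in\{0,\tau_v\}\text{ for all }v\in U\}. \]
When $U=\{v\}$ we write $L|\tau_v$. Minors on disjoint sets commute, and $L(A)|\tau_v=L(A[V\setminus\{v\}])$ if $\tau_v=(0,1)$.

\begin{teo}[\cite{B87,B88}]\label{teo:bouchet}
Minors of isotropic systems are isotropic systems. Two graphs $G,G'$ on $V$ are locally equivalent if and only if $L(G)$ and $L(G')$ are equivalent. A graph $H$ on $X\subseteq V$ is a vertex-minor of $G$ if and only if $L(H)$ is equivalent to $L(G)|\tau$ for some transversal $\tau$ of $V\setminus X$.
\end{teo}

A \emph{pair} $(L,\sigma)$ consists of an isotropic system on $V$ and a transversal of all of $V$. Local maps act on pairs, and we again speak of equivalence. For $T\subseteq V$, let $\sigma^T$ be $(1,0)$ on $T$ and $(0,1)$ elsewhere.

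\begin{lema}\label{lem:pivot}
Let $A$ be a symmetric matrix and $G$ a graph, both on $V$. The pairs $(L(A),\sigma^T)$ and $(L(G),\sigma^\emptyset)$ are equivalent if and only if $A[T]$ is nonsingular and $G$ is the graph of $A*T$.
\end{lema}

\begin{proof}
The vectors $\ell\in L(A)$ with $\ell_v\in\{0,\sigma^T_v\}$ for all $v$ correspond to the kernel of $A[T]$. For $(L(G),\sigma^\emptyset)$ the only such vector is zero. So we may assume that $A[T]$ is nonsingular. Exchanging the two entries at each $v\in T$ then carries $(L(A),\sigma^T)$ to $(L(A*T),\sigma^\emptyset)$. The local maps that fix $\sigma^\emptyset$ are the products of shears, and their effect is an arbitrary change of the diagonal.
\end{proof}

\subsection{Letterings and words}

Let $B$ be a symmetric matrix on a possibly infinite set $W$. A \emph{$k$-lettering} of $B$ consists of a linear order on $W$, a map $\lambda\colon W\to\Sigma$ with $|\Sigma|\le k$, and a map $D\colon\Sigma\times\Sigma\to\F$, such that
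\[ B(u,v)=D(\lambda(u),\lambda(v))\qquad\text{whenever }u\le v. \]
For given $\lambda$ and $D$, the \emph{conflict digraph} has an arc $u\to v$ whenever $B(u,v)\ne D(\lambda(u),\lambda(v))$. An order is suitable if and only if each arc goes from a larger to a smaller element. Hence a suitable order exists if and only if the conflict digraph has no loops and no directed cycles.

A \emph{subword} is obtained by deleting letters. Higman's lemma~\cite{Hig} says that the words over a finite alphabet contain no infinite antichain for the subword order. The next lemma repeats an argument of~\cite{Pet} for matrices.

\begin{lema}\label{lem:basis}
A finite symmetric matrix that has no $k$-lettering, while all its proper principal submatrices have one, has a $(2k+1)$-lettering. Up to isomorphism, there are finitely many such matrices.
\end{lema}

\begin{proof}
Delete an element $v$ and take a $k$-lettering. Split each letter according to the entry in row $v$, and put $v$ first with a letter of its own. So the matrices in question are of the form $A_w$ for finitely many choices of $D$. None is a proper principal submatrix of another, and Higman's lemma applies.
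\end{proof}

\begin{teo}[\cite{ACBJ}]\label{teo:ideals}
Every set of words over a finite alphabet that is closed under subwords is a finite union of patterns.
\end{teo}

We write MSO for monadic second-order logic, and CMSO for its extension by predicates for the size of a set modulo a fixed integer. On linearly ordered structures, such as words, these predicates are definable in MSO. By the theorem of B\"uchi, Elgot and Trakhtenbrot, the words that satisfy an MSO sentence form a regular language, for which an automaton can be computed. We refer to~\cite{CE} for these facts.

\section{Characterization by forbidden induced subgraphs}\label{sec:main}

Fix a finite set $\cH$ of graphs, each with at most $h$ vertices. An isotropic system \emph{contains} $\cH$ if it has a minor equivalent to $L(H)$ for some $H$ isomorphic to a member of $\cH$. A pair $(L,\sigma)$ is \emph{critical} if $L$ contains $\cH$ and no $L|\sigma_v$ does. By Theorem~\ref{teo:bouchet},
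\begin{equation}\label{eq:crit}
G\in\cF(\cH)\quad\Longleftrightarrow\quad(L(G),\sigma^\emptyset)\text{ is critical.}
\end{equation}

In Section~\ref{sub:irr} we turn criticality into a property of matrices that does not mention $\cH$. In Sections~\ref{sub:types} to~\ref{sub:glue} we show that this property bounds the number of letters. The proof of Theorem~\ref{teo:main} is completed in Section~\ref{sub:proof}.

\subsection{Irreducible matrices}\label{sub:irr}

A \emph{$q$-colored matrix} is a symmetric matrix $B$ on a possibly infinite set $W$, together with a partition of $W$ into possibly empty \emph{color classes} $W_1,\dots,W_q$, such that the diagonal is constant on each class. A \emph{color function} is a map $y\colon W\to\F$ that is constant on each class. For finite $U\subseteq W$, a vector $x\in\F^U$ is \emph{balanced} if its entries sum to zero on each $U\cap W_a$.

\begin{defn}
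A matrix $B'$ on a finite set $U\subseteq W$ is \emph{null} if, for every color function $y$, there is a balanced $x\in\F^U$ with $B'x=y|_U$. The colored matrix $B$ is \emph{reducible} if some null matrix $B'$ on some $U$ agrees with $B[U]$ off the diagonal and in at least one diagonal entry. Otherwise $B$ is \emph{irreducible}.
\end{defn}

In particular, no nonempty finite principal submatrix of an irreducible matrix is null. Irreducibility passes to principal submatrices, and it depends only on the finite ones.

\begin{lema}\label{lem:critical}
Every critical pair $(L(G),\sigma)$ on $V$ is equivalent to a pair $(L(A),\sigma^T)$ for which there is a set $X\subseteq V$ with the following properties.
\begin{enumerate}
\item The graph of $A[X]$ is isomorphic to a member of $\cH$, and $W=V\setminus X$ is contained in $T$.
\item If each $v\in W$ is colored by the row $A[v,X]$ and the entry $A(v,v)$, then $A[W]$ is an irreducible $2^{h+1}$-colored matrix.
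\end{enumerate}
\end{lema}

\begin{proof}
Some $G'$ locally equivalent to $G$ has an induced subgraph $G'[X]$ isomorphic to a member of $\cH$. Apply a local map that carries $L(G)$ to $L(G')$, and then a shear wherever the transversal equals $(1,1)$. We obtain a critical pair $(L(A),\sigma^T)$, where $G'$ is the graph of $A$. If $v\in W\setminus T$, then $L(A)|\sigma^T_v=L(A[V\setminus\{v\}])$ contains $\cH$, which is impossible. This proves the first assertion.

Suppose that a null matrix $B'$ on $U\subseteq W$ shows $A[W]$ to be reducible. Put $\delta_u=B'(u,u)+A(u,u)$. Define a transversal $\tau$ of $W$ by $\tau_u=(1,\delta_u)$ on $U$ and $\tau_v=(0,1)$ on $W\setminus U$.

Let $\xi\in\F^X$. Then $y=A[W,X]\xi$ is a color function, so $B'x=y|_U$ for some balanced $x$. Since $x$ is balanced, $A[X,U]x=0$. Consider the vector $\ell\in L(A)$ whose first entries are $\xi$ on $X$, $x$ on $U$, and $0$ elsewhere. For $u\in U$ we have
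\[ \ell_u=\bigl(x_u,\;y_u+(B'x)_u+\delta_ux_u\bigr)=x_u\tau_u. \]
On $W\setminus U$ we also have $\ell_v\in\{0,\tau_v\}$, and on $X$ the vector $\ell$ equals $(\xi,A[X]\xi)$. Thus $L(A)|\tau\supseteq L(A[X])$, and the two spaces are equal because they have the same dimension.

Some $u\in U$ has $\delta_u=0$, that is, $\tau_u=\sigma^T_u$. Hence $L(A)|\sigma^T_u$ contains $\cH$, a contradiction.
\end{proof}

The core of this work is the following theorem.

\begin{teo}\label{teo:core}
There is a computable function $\kappa$ such that every finite irreducible $q$-colored matrix has a $\kappa(q)$-lettering.
\end{teo}

We first show that each irreducible matrix, even an infinite one, has a lettering with finitely many letters. A compactness argument then gives a uniform bound.

\subsection{The graph of types}\label{sub:types}

From here to the end of Lemma~\ref{lem:finite}, $B$ is a fixed irreducible $q$-colored matrix on $W$. We write $N_b(u)=\{v\in W_b:B(u,v)=1\}$.

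\begin{lema}\label{lem:chain}
For all colors $a$ and $b$, the matrix $B$ is constant on $W_a\times W_a$, and any two of the sets $N_b(u)$ with $u\in W_a$ are comparable by inclusion.
\end{lema}

\begin{proof}
If $u,u'\in W_a$ and $B(u,u')\ne B(u,u)$, then $B[\{u,u'\}]$ maps the balanced vector $(1,1)$ to itself, so it is null. This proves the first assertion, and the second one for $a=b$.

Now let $a\neq b$ and $u,u'\in W_a$, and suppose that $v\in N_b(u)\setminus N_b(u')$ and $v'\in N_b(u')\setminus N_b(u)$. The matrix $B[\{u,u',v,v'\}]$ exchanges the indicator vectors of $\{u,u'\}$ and $\{v,v'\}$. Both vectors are balanced, so this matrix is null.
\end{proof}

A set $Q\subseteq W_a$ is \emph{$b$-upper} if $u\in Q$, $u'\in W_a$ and $N_b(u)\subseteq N_b(u')$ imply $u'\in Q$. Each color class is $b$-upper, and so is $N_a(v)$ for $v\in W_b$. Let $\cB$ be the Boolean algebra of subsets of $W$ generated by the $b$-upper sets, for all $a$ and $b$.

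A \emph{type} is an ultrafilter of $\cB$. Its \emph{color} is the color of the class that it contains. The set $S$ of types is the Stone space of $\cB$. It is compact and Hausdorff, and its clopen sets, which form a basis, are the sets $\widehat K=\{p\in S:K\in p\}$ with $K\in\cB$.

For $u\in W$ and $p'\in S$, let $B(u,p')$ be the value $\varepsilon$ for which $\{v:B(u,v)=\varepsilon\}\in p'$. If $p'$ has color $b$, then $B(u,p')=1$ means that $N_b(u)\in p'$. Hence $\{u\in W_a:B(u,p')=1\}$ is $b$-upper. So for $p\in S$ we can define $D(p,p')$ as the value $\varepsilon$ for which $\{u:B(u,p')=\varepsilon\}\in p$. In other words,
\[ D(p,p')=\lim_{u\to p}\ \lim_{v\to p'}B(u,v). \]
If $p$ has color $a$, then $D(p,p)$ is the value of $B$ on $W_a\times W_a$. The \emph{graph of types} $\Gamma$ is the possibly infinite graph on $S$ in which $p$ and $p'$ are adjacent if and only if $D(p,p')\ne D(p',p)$.

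\begin{lema}\label{lem:closed}
Two types $p,p'$ are nonadjacent or equal if and only if $B$ is constant on $K\times K'$ for some $K\in p$ and $K'\in p'$. In particular, the adjacency relation of $\Gamma$ is closed in $S\times S$.
\end{lema}

\begin{proof}
If $B$ is constant on $K\times K'$, then both $D(p,p')$ and $D(p',p)$ equal that constant. Conversely, suppose that both equal $\varepsilon$, and let $a$ and $b$ be the colors of $p$ and $p'$. Then
\[ K=\{u\in W_a:B(u,p')=\varepsilon\}\in p,\qquad K'=\{v\in W_b:B(v,p)=\varepsilon\}\in p'. \]
We are done unless $B(u,v)\ne\varepsilon$ for some $u\in K$ and $v\in K'$. In that case, the sets $\{u'\in W_a:B(u',v)=\varepsilon\}$ and $\{v'\in W_b:B(u,v')=\varepsilon\}$ belong to $p$ and $p'$, respectively. For $u'$ and $v'$ in these sets we have $B(u',v')=\varepsilon$, since otherwise $N_b(u)$ and $N_b(u')$ would be incomparable.
\end{proof}

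\begin{lema}\label{lem:realize}
Let $p_1,\dots,p_n$ be types that are not isolated in $\Gamma$, with repetitions allowed, and let $K_i\in p_i$. There are distinct $u_i\in K_i$, each with the color of $p_i$, such that $B(u_i,u_j)=D(p_i,p_j)$ for all $i\le j$.
\end{lema}

\begin{proof}
A type $p$ that contains a finite set is of the form $\{K\in\cB:u\in K\}$ for some $u$. Then $D(p,p')=B(u,p')=D(p',p)$ for every $p'$, so $p$ is isolated. Hence all members of each $p_i$ are infinite.

Choose $u_1,\dots,u_n$ in turn. We require $u_i$ to lie in $K_i$, to have the color of $p_i$, and to satisfy
\[ B(u_i,p_j)=D(p_i,p_j)\ \text{ for } j>i,\qquad B(u_l,u_i)=B(u_l,p_i)\ \text{ for } l<i. \]
These finitely many conditions define a member of $p_i$, so some element not yet used satisfies them.
\end{proof}

\subsection{Letterings near finitely many types}

\begin{lema}\label{lem:local}
Let $F$ be a finite set of types. There are pairwise disjoint sets $I_p\in p$, for $p\in F$, and a linear order on their union, such that $B(u,v)=D(p,p')$ whenever $u\in I_p$, $v\in I_{p'}$ and $u\le v$.
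\end{lema}

\begin{proof}
Choose disjoint sets $K_p\in p$, each inside a color class, such that $B(u,p')=D(p,p')$ for all $u\in K_p$ and $p'\in F$. Put $\lambda(u)=p$ on $K_p$, and let
\[ \Delta(u,v)=B(u,v)+D(\lambda(u),\lambda(v)) \]
be the adjacency matrix of the conflict digraph. Its diagonal is zero. Suppose that the lemma fails. Then, for every choice of $I_p\in p$ with $I_p\subseteq K_p$, the union of the $I_p$ contains a directed cycle.

We construct finite sets $C_1,C_2,\dots$ as follows. Given $C_1,\dots,C_{j-1}$, let $I_p$ be the set of those $v\in K_p$ that receive no arc from an element of $C_1\cup\dots\cup C_{j-1}$. For each such element $u$, the condition reads $B(u,v)=B(u,p)$, so $I_p\in p$. Let $C_j$ be the vertex set of a shortest directed cycle in the union of the $I_p$. Each vertex of an earlier cycle receives an arc from that cycle, so the sets $C_j$ are disjoint. A shortest cycle spans no further arcs, so $\Delta_j=\Delta[C_j]$ is a permutation matrix.

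Let $\Omega$ be the $F\times F$ matrix with entries $D(p,p')+D(p',p)$. Let $E_j$ be the $C_j\times F$ matrix whose ones are the entries $(u,\lambda(u))$. Since $B$ is symmetric, $\Delta(u,v)+\Delta(v,u)=\Omega(\lambda(u),\lambda(v))$. Therefore, for $i<j$,
\begin{equation}\label{eq:blocks}
\Delta[C_i,C_j]=0,\qquad \Delta[C_j,C_i]=E_j\Omega E_i\tr,\qquad \Delta_j+\Delta_j\tr=E_j\Omega E_j\tr.
\end{equation}
Define a linear map of $\F^F\times\F^F$ by
\[ \Phi_j(\eta,s)=\bigl(\eta,\;s+E_j\tr\Delta_j^{-1}E_j(\eta+\Omega s)\bigr). \]
It is invertible. Indeed, by the identity $\det(\mathrm{Id}+MN)=\det(\mathrm{Id}+NM)$ and~\eqref{eq:blocks},
\[ \det(\mathrm{Id}+E_j\tr\Delta_j^{-1}E_j\Omega)=\det(\mathrm{Id}+\Delta_j^{-1}E_j\Omega E_j\tr)=\det(\Delta_j^{-1}\Delta_j\tr)=1. \]
The products $\Phi_j\cdots\Phi_1$ thus lie in a finite group, and two of them coincide. Hence $\Phi_n\cdots\Phi_m$ is the identity for some $m\le n$.

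We show that $B[U]$ is null for $U=C_m\cup\dots\cup C_n$, which is a contradiction. Let $y$ be a color function, and let $\eta\in\F^F$ list its values on the sets $K_p$. Put $s_{m-1}=0$ and, for $j=m,\dots,n$,
\[ x_j=\Delta_j^{-1}E_j(\eta+\Omega s_{j-1}),\qquad s_j=s_{j-1}+E_j\tr x_j. \]
Let $x\in\F^U$ equal $x_j$ on $C_j$. Since $(\eta,s_j)=\Phi_j(\eta,s_{j-1})$, we have $s_n=0$. This says that $x$ sums to zero on each $U\cap K_p$. Consequently $x$ is balanced and $B[U]x=\Delta[U]x$. By~\eqref{eq:blocks}, the restriction of $\Delta[U]x$ to $C_j$ is
\[ \Delta_jx_j+E_j\Omega s_{j-1}=E_j\eta=y|_{C_j}.\qedhere \]
\end{proof}

\subsection{The components of the graph of types}

\begin{lema}\label{lem:path}
The graph $\Gamma$ has no induced path on $2^q$ vertices.
\end{lema}

\begin{proof}
Suppose that it has one. Two of its $2^q+1$ initial segments have the same number of types of each color modulo $2$. So there is an induced path $p_1,\dots,p_m$, with $m\ge2$, in which every color occurs an even number of times. Apply Lemma~\ref{lem:realize} to the sequence $p_m,\dots,p_2,p_1,p_2,\dots,p_m$, and call the resulting elements
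\[ u_m^-,\dots,u_2^-,u_1,u_2^+,\dots,u_m^+. \]
Let $U$ be the set of these elements. Obtain $B'$ from $B[U]$ by changing every diagonal entry except the one at $u_1$. We show that $B'$ is null, which contradicts irreducibility.

Let $y$ be a color function, and let $y_i$ be its value on the color of $p_i$. Put $\xi_i=y_i+\dots+y_m$ and $\xi_{m+1}=0$. By the choice of the path, $\xi_1=0$. Let $x$ be $0$ at $u_1$, and $\xi_j$ at both $u_j^-$ and $u_j^+$. Then $x$ is balanced.

Fix $u\in U$ with subscript $i$. For $j\geq2$, the elements $u_j^-$ and $u_j^+$ together contribute
\[ \xi_j\bigl(B'(u,u_j^-)+B'(u,u_j^+)\bigr) \]
to $(B'x)_u$. There are three cases.
\begin{itemize}
\item If $j<i$, both elements lie on the same side of $u$ in the sequence, and the contribution is $0$.
\item If $j=i$, the two entries are $D(p_i,p_i)$ and $D(p_i,p_i)+1$, and the contribution is $\xi_i$.
\item If $j>i$, the two entries are $D(p_j,p_i)$ and $D(p_i,p_j)$. As the path is induced, the contribution is $\xi_j$ for $j=i+1$ and $0$ otherwise.
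\end{itemize}
Hence $(B'x)_u=\xi_i+\xi_{i+1}=y_i$. This holds also for $i=1$, because $\xi_1=0$.
\end{proof}

Thus any two types in the same component of $\Gamma$ are joined by a path of length less than $2^q$. Next we show that two such types cannot be close to each other in $S$.

\begin{lema}\label{lem:separate}
Every type $z$ has a member $K$ such that $\widehat K$ meets each component of $\Gamma$ at most once.
\end{lema}

\begin{proof}
Suppose not. For $1\le d<2^q$ and $K\in z$, let $\mathcal P_d(K)\subseteq S^{d+1}$ be the set of paths $(p_0,\dots,p_d)$ of $\Gamma$ with $p_0,p_d\in\widehat K$. For each $K$, one of these sets is nonempty. Since $z$ is closed under finite intersections, one value of $d$ works for all $K$.

By compactness, some $(z_0,\dots,z_d)$ lies in the closure of every $\mathcal P_d(K)$. Necessarily $z_0=z_d=z$. Extend this sequence by $z_{d+i}=z_{d-i}$ for $1\le i\le d$.

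\begin{claim}
For all choices of $K_i\in z_i$, $0\le i\le 2d$, there are $u_i\in K_i$ and $c\in W$ such that
\begin{enumerate}
\item[(a)] $B(u_i,u_{i+1})\ne D(z_i,z_{i+1})$ for $0\le i<2d$, and
\item[(b)] $B(c,u_0)=B(c,u_{2d})\ne B(c,u_d)$.
\end{enumerate}
\end{claim}

Let $a$ be the color of $z$. There is a path $(p_0,\dots,p_d)\in\mathcal P_d(W_a)$ with $K_i\cap K_{2d-i}\in p_i$ for all $i\le d$. Put $p_{d+i}=p_{d-i}$. The types $p_0$ and $p_d$ are distinct and have color $a$. So, for some $b$, a $b$-upper set $Q\subseteq W_a$ belongs to exactly one of them.

For each $i$, one of the values $D(p_i,p_{i+1})$ and $D(p_{i+1},p_i)$ differs from $D(z_i,z_{i+1})$. List the indices $0,\dots,2d$ so that $i$ precedes $i+1$ in the first case and follows it in the second. This is possible because every orientation of a path is acyclic. Applying Lemma~\ref{lem:realize} in this order, we obtain elements $u_i\in K_i$ that satisfy~(a). We can also require that $u_0$ and $u_{2d}$ lie in one of the sets $Q$ and $W_a\setminus Q$, and that $u_d$ lies in the other.

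By Lemma~\ref{lem:chain}, the sets $N_b(u_0)$, $N_b(u_{2d})$ and $N_b(u_d)$ form a chain. As $Q$ is $b$-upper, the last set is either strictly smaller than both of the others or strictly larger than both. So some $c\in W_b$ satisfies~(b), and the claim is proved.

\medskip
Let $Z(K_0,\dots,K_{2d})$ be the set of all $c$ for which such elements $u_i$ exist. These sets are nonempty, and they shrink when the $K_i$ shrink. Hence they all belong to one ultrafilter on $W$. Its intersection with $\cB$ is a type $r$, each member of which meets each set $Z(K_0,\dots,K_{2d})$.

Apply Lemma~\ref{lem:local} to $F=\{z_0,\dots,z_d,r\}$. Take $c\in I_r\cap Z(I_{z_0},\dots,I_{z_{2d}})$, with corresponding elements $u_i\in I_{z_i}$. By~(a), we have $u_0>u_1>\dots>u_{2d}$ in the order given by that lemma. If $c\le u_d$, then $B(c,u_d)=D(r,z)=B(c,u_0)$. If $c>u_d$, then $B(c,u_d)=D(z,r)=B(c,u_{2d})$. Both cases contradict~(b).
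\end{proof}

\subsection{Assembling the letterings}\label{sub:glue}

\begin{lema}\label{lem:finite}
The matrix $B$ has a $k$-lettering for some finite $k$.
\end{lema}

\begin{proof}
By Lemma~\ref{lem:separate} and compactness, $S$ has a partition into clopen sets $P_1,\dots,P_n$, each of which meets every component of $\Gamma$ at most once. In particular, the components are finite.

For $Y\subseteq S$, let $R(Y)$ be the union of the components that meet $Y$, and call $Y$ \emph{saturated} if $R(Y)=Y$. On a compact Hausdorff space, a composition of closed relations is closed. By Lemmas~\ref{lem:closed} and~\ref{lem:path}, lying in the same component is therefore a closed relation. Hence $R(Y)$ is closed whenever $Y$ is.

Let $F$ be a component, and let $I$ be the union of the sets that Lemma~\ref{lem:local} gives for $F$. We find a saturated clopen set between $F$ and $\widehat I$. Start with $Y=F$ and $Y'=R(S\setminus\widehat I)$, which are closed, saturated and disjoint. For $j=1,\dots,n$ in turn, choose a clopen $P\subseteq P_j$ that contains $Y\cap P_j$ and avoids $Y'$. Then replace $Y$ by $Y\cup R(P)$ and $Y'$ by $Y'\cup R(P_j\setminus P)$. The two sets remain closed and saturated. They remain disjoint because no component meets $P_j$ twice. At the end they cover $S$, so $Y$ is clopen and $F\subseteq Y\subseteq\widehat I$.

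Finitely many of these saturated clopen sets cover $S$, and by taking differences we make them disjoint. This gives a partition of $W$ into sets $J_1,\dots,J_m\in\cB$ such that each $B[J_i]$ has a lettering with finitely many letters, and $\Gamma$ has no edge between different sets $\widehat J_i$.

Let $i\ne j$. By Lemma~\ref{lem:closed} and compactness, $\widehat J_i\times\widehat J_j$ is covered by finitely many sets $\widehat K\times\widehat{K'}$ with $B$ constant on $K\times K'$. The products $K\times K'$ then cover $J_i\times J_j$. Give each $u\in J_i$ a new letter that records $i$, its letter in $B[J_i]$, and which of all these sets $K,K'$ contain it. The entries between different parts depend only on the new letters. So concatenating the orders of $J_1,\dots,J_m$ gives a lettering of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:core}]
Suppose that for every $n$ there is a finite irreducible $q$-colored matrix $B_n$ with no $n$-lettering. Let $B$ be their ultraproduct along a nonprincipal ultrafilter. By \L o\'s's theorem, each finite colored principal submatrix of $B$ occurs in some $B_n$. So $B$ is irreducible, and it has a $k$-lettering for some $k$ by Lemma~\ref{lem:finite}.

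Every $B_n$ with $n\ge k$ has one of the finitely many matrices of Lemma~\ref{lem:basis} as a principal submatrix. One of these matrices occurs for a set of indices in the ultrafilter, and hence it occurs in $B$. It has no $k$-lettering, a contradiction. Therefore a bound $\kappa(q)$ exists.

To compute it, we test $k=1,2,\dots$ in turn. If $k$ is not a bound, a smallest counterexample has a $(2k+1)$-lettering by Lemma~\ref{lem:basis}. It is thus a matrix $A_w$ over $q(2k+1)$ letters, with the colors determined by the letters. There are finitely many choices for $D$ and for the colors of the letters. For each choice, irreducibility of $A_w$ is an MSO property of $w$, since it involves only sets of positions and parities. The existence of a $k$-lettering is also an MSO property, by the description through the conflict digraph. So the test reduces to the emptiness of finitely many regular languages.
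\end{proof}

\subsection{Proof of Theorem~\ref{teo:main}}\label{sub:proof}

Put $k=h+2^{h+1}\kappa(2^{h+1})$. For a given decoder, call a word $w$ \emph{critical} if $(L(A_w),\sigma^{T_w})$ is critical. Call a word $u$ a \emph{seed} if the graph of $A_u$ is isomorphic to a member of $\cH$.

\begin{lema}\label{lem:normal}
Let $(L(G),\sigma)$ be a critical pair. After a suitable numbering of $V(G)$, it is equivalent to $(L(A_{uw}),\sigma^{T_{uw}})$ for some decoder with at most $k$ letters, some seed $u$ and some word $w$.
\end{lema}

\begin{proof}
Take $A$, $T$, $X$ and $W$ from Lemma~\ref{lem:critical}. By Theorem~\ref{teo:core}, $A[W]$ has a $\kappa(2^{h+1})$-lettering. Split its letters according to the colors. Place the elements of $X$ before those of $W$, each with a letter of its own. The entries between $X$ and $W$ are then determined by the letters. So is membership in $T$, because $W\subseteq T$.
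\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
Up to renaming letters, there are finitely many decoders with at most $k$ letters, and each has finitely many seeds. For each decoder and seed $u$, let
\[ \mathcal L_u=\{w\in\Sigma^*: uw\text{ is critical}\}. \]

This set is closed under subwords. Indeed, deleting a letter of $w$ replaces $L=L(A_{uw})$ by a minor $L'$, and restricts the transversal $\sigma=\sigma^{T_{uw}}$. The system $L'$ still contains $\cH$, since the seed is intact. For each remaining position $v$, the system $L'|\sigma_v$ is a minor of $L|\sigma_v$, so it does not contain $\cH$. By Theorem~\ref{teo:ideals}, $\mathcal L_u$ is a finite union of patterns, and hence so is $u\mathcal L_u$. We take the word families of all these patterns.

If $w\in\mathcal L_u$ and $G(uw)$ is defined, then $(L(G(uw)),\sigma^\emptyset)$ is critical by Lemma~\ref{lem:pivot}. So $G(uw)\in\cF(\cH)$ by~\eqref{eq:crit}. Conversely, let $G\in\cF(\cH)$. Lemma~\ref{lem:normal}, applied to $(L(G),\sigma^\emptyset)$, gives a seed $u$ and a word $w\in\mathcal L_u$. By Lemma~\ref{lem:pivot}, $G(uw)$ is defined and equals $G$.

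It remains to compute the families. The number $k$ is computable. Vectors of $(\F^2)^V$ and transversals are encoded by sets of positions, and membership in $L(A_{uw})$ is a parity condition at each position. Having a prescribed minor on at most $h$ positions is therefore expressible in MSO, and so is criticality. Hence we can compute an automaton for $\mathcal L_u$. We then run through the finite unions of patterns until one of them equals $\mathcal L_u$.
\end{proof}

\section{Consequences of the characterization}\label{sec:cons}

In a $k$-letter graph, two vertices of an initial segment that have the same letter have the same neighbors outside the segment. Hence every graph locally equivalent to a $k$-letter graph has linear rank-width at most $k$.

\begin{proof}[Proof of Theorem~\ref{teo:equiv}]
The implication $(1)\Rightarrow(2)$ is Theorem~\ref{teo:main}. By Lemma~\ref{lem:pivot} and Theorem~\ref{teo:bouchet}, $G(w)$ is locally equivalent to the graph of $A_w$, which gives $(2)\Rightarrow(3)$. The implication $(3)\Rightarrow(4)$ is immediate.

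Assume~(4). Consider the graphs outside $\mathcal C$ all of whose vertex-minors with fewer vertices lie in $\mathcal C$. Let $\cH$ consist of one representative of each, up to isomorphism and local equivalence. Then $\mathcal C$ is the class that excludes $\cH$. The members of $\cH$ are minimal forbidden induced subgraphs, so they form an antichain of bounded rank-width for the vertex-minor order. Oum~\cite{Oum08} proved that every such antichain is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:irr}]
Take $\cH=\{H\}$, and let $G$ be a graph with at least one vertex and no $H$-irrelevant vertex. Then $G$ contains $\cH$. For each $v$, there is a graph $G_v$ locally equivalent to $G$ such that $G_v-v$ does not contain $\cH$. Choose a local map from $L(G_v)$ to $L(G)$, and let $\sigma_v$ be the image of $(0,1)$ under its component at $v$. Then $L(G)|\sigma_v$ is equivalent to $L(G_v-v)$, so $(L(G),\sigma)$ is critical. By Lemma~\ref{lem:normal} and Theorem~\ref{teo:bouchet}, $G$ is locally equivalent to a $k$-letter graph.
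\end{proof}

For Theorem~\ref{teo:mso} we use clique-width decompositions as defined in~\cite{BGP}. Such a decomposition is a rooted tree whose leaves are the vertices of the graph, each with one of a fixed number of labels. An inner node either relabels the graph of its only child, or \emph{joins} the graphs of any number of children. A join takes their disjoint union and adds the edges between different children that are prescribed by a symmetric relation on the labels.

\begin{teo}[\cite{BGP}]\label{teo:bgp}
For each $c$ there is an MSO transduction with the following properties. Every output on any graph $G$ is a clique-width decomposition of $G$ over one fixed finite set of labels. There is at least one output if $G$ has linear clique-width at most $c$.
\end{teo}

\begin{proof}[Proof of Theorem~\ref{teo:mso}]
The graphs in $\cF(\cH)$ have linear rank-width at most $k$, and hence linear clique-width at most $2^k+1$. Take the transduction of Theorem~\ref{teo:bgp} for this bound. By~\cite{CO}, some CMSO sentence $\psi$ says that a graph contains $\cH$. By the recognizability of CMSO properties~\cite{CE}, there is an equivalence on labeled graphs, with a finite number $n$ of classes, that is respected by relabeling and by joins of two graphs, and such that equivalent graphs agree on $\psi$.

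In a decomposition of a graph $G\in\cF(\cH)$, no node has more than $n$ children. Otherwise, for some $1\le i<j$, the join of its first $i$ children is equivalent to the join of its first $j$ children. A join of several graphs is an iterated join of two. So deleting the children $i+1,\dots,j$ gives a proper induced subgraph of $G$ that satisfies $\psi$, which is impossible.

Now consider the statement that every node of a decomposition has at most $n$ children and that the decomposed graph satisfies $\psi$. It is expressible in MSO on the tree. Indeed, adjacency of leaves is definable, and one can guess numbers in $\{1,\dots,n\}$ that distinguish siblings. These numbers define a linear order on the leaves, which makes the counting predicates definable.

By backwards translation along the transduction~\cite{CE}, we get an MSO sentence $\varphi$ on graphs that implies $\psi$ and holds in every member of $\cF(\cH)$. A graph contains $\cH$ if and only if some vertex set induces a graph satisfying $\varphi$. This is an MSO condition.
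\end{proof}

Finally, we return to characterizations within a subclass.

\begin{cor}\label{cor:within}
Given a finite $\cH$ and a CMSO sentence $\varphi$, one can compute finitely many decoders, each with a regular language, such that the members of $\cF(\cH)$ satisfying $\varphi$ are, up to isomorphism, exactly the graphs $G(w)$ with $w$ in these languages. In particular, it is decidable whether there are finitely many of them.
\end{cor}

\begin{proof}
Nonsingularity of $A_w[T_w]$ is an MSO property of $w$. Adjacency in $G(w)$ is also definable, because $L(A_w*T_w)$ arises from $L(A_w)$ by exchanging the two entries on $T_w$. So the words $w$ for which $G(w)$ is defined and satisfies $\varphi$ form a computable regular language. Intersect it with the patterns of Theorem~\ref{teo:main}. The last assertion holds because $G(w)$ has $|w|$ vertices.
\end{proof}

Corollary~\ref{cor:within} applies to the three classes proposed for further study in~\cite{BDPS}. For chordal circle graphs, let $\varphi$ express chordality. Helly circle graphs are the diamond-free circle graphs~\cite{DGR}, so one takes the diamond together with the diamond-free minimally non-circle graphs. For circle graphs with a circle complement, let $\varphi$ say that every proper induced subgraph has a circle complement, and close the resulting list under complementation.

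\section{Final remarks and future challenges}\label{sec:final}

We close with three matters that this work does not settle.

\begin{itemize}
\item The procedure in Theorem~\ref{teo:main} terminates, but it is far from practical, and we have not written down the families for circle graphs. A list as concrete as the one in~\cite{BDPS} would require arguments specific to $W_5$, $W_7$ and $BW_3$.

\item Our proof shows that $\kappa$ is computable, but it gives no estimate of its growth. Is the linear rank-width of the graphs in $\cF(\{H\})$ bounded by a polynomial in $|V(H)|$?

\item We have treated vertex-minors only. For pivot-minors, one may use only those null matrices that are principal submatrices, with the diagonal unchanged. Lemma~\ref{lem:path} is the only step in the proof of Theorem~\ref{teo:core} that changes a diagonal, so it is the step that needs a new argument.
\end{itemize}

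\end{document}
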